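\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathcal K}
\newcommand{\eps}{\varepsilon}

\title{Exact determination of the threshold of the break-up of invariant tori in quasi-periodically driven pendulums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study pendulums driven by any number of incommensurate frequencies. This class contains the three frequency model for which Chandre, Laskar, Benfatto and Jauslin found numerically that frequency map analysis and renormalization give the same critical coupling. We ask whether each method computes the true threshold. We prove that frequency map analysis always does. On every line of initial conditions, the amount by which the finite-time frequency map fails to be increasing across a value $\nu$ converges to the distance from $\nu$ to the frequencies of the surviving tori. No smallness or Diophantine condition is needed. This gives finite-time upper bounds that converge to the critical coupling, and we show that the break-up of the last torus is exactly the onset of transport. For renormalization the answer is negative in general. For the spiral mean torus, we construct potentials of arbitrarily small amplitude for which convergence fails at an arbitrarily small fraction of the threshold. Furthermore, the torus can break up and reappear according to any prescribed pattern.
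\end{abstract}

\section{Introduction}

The disappearance of invariant tori is the mechanism by which a driven pendulum passes from confined motion to large scale transport. For periodic driving, the coupling at which a given torus disappears can be estimated by Greene's residues \cite{greene}, converse KAM theory \cite{mp,mackay}, frequency map analysis \cite{lfc,laskar} or renormalization \cite{koch}. In that case some criteria are known to detect every broken torus \cite{mather86,stark}.

For quasi-periodic driving, the determination of the threshold has been numerical. Chandre, Laskar, Benfatto and Jauslin \cite{clbj} studied the spiral mean torus of a pendulum driven by two frequencies. Their renormalization converges up to $\eps\approx0.0886$, and their frequency map is irregular at $\eps=0.0895$. They conjectured that renormalization converges up to the critical surface, at least where the critical couplings are small. Bustamante and Chandre \cite{bc} extended this comparison numerically. The available theory goes in one direction for each method: convergence of the renormalization yields a torus \cite{koch}, and a torus orders the frequencies on its two sides \cite{lfc,laskar}. The two methods thus bound the threshold from below and from above.

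In this article we prove that the upper bound is attained for every potential (Theorem~\ref{th:fma}), and that the break-up of the last torus is equivalent to the existence of drifting orbits (Theorem~\ref{th:last}). We also prove that the lower bound can be smaller than the threshold by an arbitrarily large factor (Theorem~\ref{th:rg}).

The Hamiltonians under study are
\[
H_\eps(\bm A,\bm\varphi)=\bm\omega_0\cdot\bm A+\tfrac12(\bm\Omega\cdot\bm A)^2+\eps V(\bm\varphi),
\qquad \bm A\in\R^{m+1},\ \bm\varphi\in\T^{m+1},
\]
where $\T=\R/2\pi\Z$, $m\ge1$, $\eps\ge0$, $V$ is of class $C^2$, the components of $\bm\omega_0$ are rationally independent, and $\bm\Omega$ is a primitive integer vector. Choose integer coordinates $(x,\psi)\in\T\times\T^m$ in which $\bm\Omega=(1,0,\dots,0)$, and write $\bm\omega_0=(\nu_0,\alpha)$. The velocity $v=\dot x=\nu_0+\bm\Omega\cdot\bm A$ and the angles obey
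\begin{equation}\label{eq:pend}
\ddot x=-\eps\,\partial_xV(x,\psi),\qquad \dot\psi=\alpha .
\end{equation}
We work in the space $(x,v,\psi)$, and lift $x$ to $\R$ along orbits. The model of \cite{clbj} is
\begin{equation}\label{eq:model}
V=\cos x+\cos(x+\psi_1)+\mu\cos(x+\psi_2),\qquad \nu_0=-1,\qquad \alpha=(\sigma+1,\sigma^2+1),
\end{equation}
where $\sigma$ is the real root of $\sigma^3=\sigma+1$.

An \emph{invariant torus} is an invariant graph $v=g(x,\psi)$ of a continuous function on $\T^{m+1}$. We shall see that all its orbits have the same \emph{frequency} $\nu=\lim (x(t)-x(0))/t$. It is a \emph{KAM torus} if its orbits are $x(t)=\theta+\nu t+u(\theta+\nu t,\psi+\alpha t)$, with $u$ real-analytic and $1+\partial_\theta u>0$. Let $\K=\K(\eps V)$ be the set of frequencies of the invariant tori. The threshold of break-up of the torus with frequency vector $\bm\omega_0$ is
\[
\eps_c(V)=\inf\{\eps\ge0:\ \nu_0\notin\K(\eps V)\}.
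\]

Frequency map analysis uses a \emph{line} $\ell=(x_0,\psi_0)$ of initial conditions, on which only the initial velocity $v$ varies. As numerical frequency we take the weighted mean velocity
\[
F_T(v)=\frac1T\int_0^T w(t/T)\,\dot x(t)\,dt ,
\]
where the window $w\ge0$ is of class $C^1$ on $[0,1]$ and has integral $1$. We measure the irregularity of $F_T$ at the value $\nu$ by
\[
\Delta_T(\nu,\ell)=\sup_{v\le v'}\ \min\{F_T(v)-\nu,\ \nu-F_T(v')\}.
\]
Since $F_T$ is continuous and onto, $\Delta_T\ge0$. It is positive exactly when a point with frequency above $\nu$ precedes a point with frequency below $\nu$. Our first result is the identity
\[
\lim_{T\to\infty}\Delta_T(\nu,\ell)=\operatorname{dist}(\nu,\K)\qquad\text{for every }\nu\text{ and every line }\ell .
\]

For $m=1$, drifting orbits come from the theory of Birkhoff and Mather \cite{birkhoff,mather91}. Our way of constructing them adapts the evolution of pseudographs of Katznelson and Ornstein \cite{ko} and Bernard \cite{bernard}, and Mather's idea of changing the cohomology class away from the minimizing orbits \cite{mather93}. These works assume periodicity in time. Bernard's relies on weak KAM solutions, whose analogues need not exist for quasi-periodic Hamiltonians \cite{ls}. Lemmas~\ref{lem:rho}--\ref{lem:barrier} below take their place. The reappearance of invariant circles was observed numerically in \cite{wilbrink,km}, and proved for a piecewise linear map in \cite{bullett}.

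We do not certify the numerical values of \cite{clbj}. Whether renormalization reaches the threshold for the particular potential (\ref{eq:model}), or for a generic one, remains open.

\section{Transformation of the minimal action}\label{sec:2}

In this section $\eps=1$. We write $\|\cdot\|$ for the supremum norm, and put $K=\|\partial_x^2V\|$, $C=1+K$ and $L=1+\sqrt K$. The \emph{phase} $\psi$ is the value of the driving angles at time $0$. The action of a curve $x(t)$ is
\[
\int\Big(\tfrac12\dot x^2-V(x,\psi+\alpha t)\Big)dt .
\]
A \emph{minimizer} is a curve of least action between its end points. By Tonelli's theorem, minimizers exist and solve (\ref{eq:pend}). In particular they have no corner, whereas two distinct solutions can only meet with different velocities.

The \emph{displacement} of a curve on $[s,t]$ is $D=x(t)-x(s)$. The curve is a \emph{$c$-minimizer} if it minimizes the action minus $cD$ among all curves with the same end points modulo $2\pi$. This property passes to subintervals, and to limits in which $c$ and $\psi$ vary. On a non-compact interval we require it on all compact subintervals.

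Fix $\tau\ge1$, and let $W(x,y)$ be the least action from $x$ to $y$ on $[0,\tau]$. It is continuous in $(\psi,x,y)$, satisfies $W(x+2\pi,y+2\pi)=W(x,y)$, and differs from $(y-x)^2/2\tau$ by at most $\tau\|V\|$. Suppose that a minimizer from $x$ to $y$ has initial and final velocities $v_0$ and $v_1$. Adding to it a linear function on the first or the last unit of time gives
\begin{equation}\label{eq:semi}
W(x+h,y)\le W(x,y)-v_0h+\tfrac C2h^2,\qquad
W(x,y+h)\le W(x,y)+v_1h+\tfrac C2h^2 .
\end{equation}

A function $S:\R\to\R\cup\{+\infty\}$ is \emph{of class $c$} if it is lower semicontinuous, not identically infinite, and $S(x+2\pi)=S(x)+2\pi c$. Its Lax--Oleinik evolution is
\[
(\mathcal TS)(y)=\min_x\,[S(x)+W(x,y)].
\]
If $x$ realizes this minimum, the minimizers from $x$ to $y$ are said to be \emph{calibrated} by $S$. They are $c$-minimizers. The function $\mathcal TS$ is finite and of class $c$. By (\ref{eq:semi}) it is \emph{semiconcave}, meaning that $\mathcal TS(y)-Cy^2/2$ is concave.

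Our transformation acts on a semiconcave function $S$ of class $c$, depends on a small number $\delta$, and has three steps.

\textbf{(1)} We compute the continuous periodic function
\[
B_S(x)=\min_y\,[S(x)+W(x,y)-\mathcal TS(y)]\ \ge0,
\]
which vanishes exactly at the starting points of calibrated curves. We choose a point $\xi$ where it is largest.

\textbf{(2)} We change the class to $c+\delta$ by setting $\tilde S(x)=S(x)+\delta\,\Theta(x-\xi)$. Here $\Theta(u)=2\pi\lfloor u/2\pi\rfloor$, except that at the jumps we take the one-sided limit that makes $\delta\Theta$ lower semicontinuous.

\textbf{(3)} We replace $S$ by $\mathcal T\tilde S$, and $\psi$ by $\psi+\tau\alpha$.

We will show that, in the absence of invariant tori, no calibrated curve starts at a jump. The curves produced by successive iterations then join into a true orbit, whose frequency follows the class.

\subsection{Frequency of the minimizers}

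\begin{lemma}\label{lem:basic}
(a) There is $M$, depending only on $V$, such that $|\dot x-c|\le M$ for every $c$-minimizer on an interval of length at least $1$.

(b) Let $c\le c'$. If a $c$-minimizer and a $c'$-minimizer have the same phase and the same time interval, their displacements satisfy $D\le D'+4\pi$.
\end{lemma}

\begin{proof}
(a) On a unit interval, compare with a uniform motion that has the same end points modulo $2\pi$ and a velocity within $\pi$ of $c$. This gives $\int(\dot x-c)^2\le\pi^2+4\|V\|$. Since $|\ddot x|\le\|\partial_xV\|$, the bound follows.

(b) Otherwise the difference $x-x'$ of the two curves takes values $2\pi k$ and $2\pi(k+1)$ at interior times $s_1<s_2$. On $[s_1,s_2]$ the curves have the same end points modulo $2\pi$. Their actions $a,a'$ on this interval therefore satisfy $2\pi c'\le a-a'\le2\pi c$. Hence $c=c'$ and both inequalities are equalities. Inserting the piece of $x'$ into $x$ then gives another $c$-minimizer. It has no corner, so $x-x'$ is constant, a contradiction.
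\end{proof}

The next lemma is modelled on the existence of the rotation number for quasi-periodically driven circle maps \cite{herman}.

\begin{lemma}\label{lem:rho}
There is a continuous non-decreasing function $\rho$ from $\R$ onto $\R$, with $|\rho(c)-c|\le M$, that has the following property. For all $c$ and $\eta>0$ there is $C_\eta$ such that
\begin{equation}\label{eq:rho}
|x(t)-x(s)-\rho(c)(t-s)|\le\eta(t-s)+C_\eta\qquad(s\le t)
\end{equation}
for every phase and every $c$-minimizer defined on an interval of length at least $1$.
\end{lemma}

\begin{proof}
Fix $c$ and $T\ge1$. For each $\psi$, let $D_\psi$ be the displacement of one $c$-minimizer on $[0,T]$. If $(c',\psi')$ is close enough to $(c,\psi)$, all $c'$-minimizers on $[0,T]$ with phase $\psi'$ have displacement within $5\pi$ of $D_\psi$. Indeed, otherwise Lemma~\ref{lem:basic}(a) would provide a limit that contradicts Lemma~\ref{lem:basic}(b). A partition of unity now gives a continuous function $d$ on $\T^m$ and a neighborhood $\mathcal N$ of $c$ such that
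\[
|x(s+T)-x(s)-d(\psi+\alpha s)|\le5\pi\qquad(0\le s\le t-T)
\]
for every $c'$-minimizer on $[0,t]$ with phase $\psi$ and $c'\in\mathcal N$. Integrating over $s$ and using the bound on the velocity, we get
\[
\left|\frac{x(t)-x(0)}t-\frac1{Tt}\int_0^{t-T}d(\psi+\alpha s)\,ds\right|\le\frac{5\pi}T+O\Big(\frac Tt\Big).
\]
The time averages of $d$ converge to its mean $\langle d\rangle$, uniformly in $\psi$. Thus, over all phases and all $c'$-minimizers, every accumulation point of $(x(t)-x(0))/t$ as $t\to\infty$ lies within $5\pi/T$ of $\langle d\rangle/T$.

Since $T$ is arbitrary, for $c'=c$ there is a single accumulation point $\rho(c)$. This proves (\ref{eq:rho}). The same estimate gives $|\rho(c')-\rho(c)|\le10\pi/T$ for $c'\in\mathcal N$, so $\rho$ is continuous. The other properties follow from Lemma~\ref{lem:basic}.
\end{proof}

\subsection{Invariant tori and foliations}

A \emph{$c$-foliation} on an open time interval $J$ is a family of $c$-minimizers on $J$ with a common phase, invariant under $x\mapsto x+2\pi$, such that exactly one of them passes through each point of $\R\times J$.

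\begin{lemma}\label{lem:tori}
(a) For an invariant torus, $g$ is $L$-Lipschitz in $x$, and all orbits are $c$-minimizers for the same $c$. In particular they have the frequency $\rho(c)$.

(b) If $c_n\to c$ and for each $n$ there is a $c_n$-foliation on $(-n,n)$, for some phase, then $\rho(c)\in\K$.

(c) The set $\K$ is closed.
\end{lemma}

\begin{proof}
Suppose that the difference $\zeta$ of two solutions is positive on $[t-1,t+1]$. Then $\ddot\zeta\le K\zeta$ there, so
\[
0<\zeta(t\pm1)\le\zeta(t)\cosh\sqrt K\pm\dot\zeta(t)\,\frac{\sinh\sqrt K}{\sqrt K},
\]
with the obvious meaning if $K=0$. Consequently
\begin{equation}\label{eq:lip}
|\dot\zeta(t)|\le L\,\zeta(t).
\end{equation}

Call a continuous periodic function $G$ a \emph{complete graph} at the phase $\psi$ if the solutions with initial data $(x,G(x))$ never meet. At each time $t$ they fill the graph of a periodic function $G(\cdot,t)$, which is $L$-Lipschitz by (\ref{eq:lip}). Since the acceleration is bounded, $G$ is locally Lipschitz in $(x,t)$, and $\partial_tG+G\partial_xG+\partial_xV=0$ almost everywhere. Hence there is a $C^1$ function $S(x,t)$ with
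\[
\partial_xS=G,\qquad \partial_tS=-\tfrac12G^2-V .
\]
Both derivatives are periodic in $x$, so $S(x+2\pi,t)-S(x,t)$ is a constant $2\pi\bar c$. The number $\bar c$ is the mean of $G(\cdot,t)$, which is therefore conserved. The action of any curve equals the increment of $S$ plus $\frac12\int(\dot x-G)^2dt$. It follows that the orbits of a complete graph are $\bar c$-minimizers.

(a) Each $g(\cdot,\psi)$ is a complete graph. Its mean is continuous in $\psi$ and invariant under the minimal flow $\psi\mapsto\psi+\alpha t$, hence constant.

(b) Let $\mathcal G$ be the set of pairs $(\psi,G)$ such that $G$ is a complete graph at $\psi$ whose orbits are all $c$-minimizers. By Lemma~\ref{lem:basic} and (\ref{eq:lip}), the velocity fields of the given foliations at time $0$ are uniformly bounded and $L$-Lipschitz. Moreover two leaves satisfy $\zeta(t)\ge\zeta(0)e^{-L|t|}$ for $|t|<n-1$. A subsequence thus converges to an element of $\mathcal G$, and the same estimates show that $\mathcal G$ is compact. As $\mathcal G$ is invariant under the time evolution, it projects onto $\T^m$. Put
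\[
g(x,\psi)=\max\{G(x):(\psi,G)\in\mathcal G\}.
\]
This function is upper semicontinuous, and $L$-Lipschitz in $x$.

The flow maps the region below a complete graph onto the region below its image. Taking the union over $\mathcal G$, it maps $\{v<g(\cdot,\psi)\}$ onto $\{v<g(\cdot,\psi+\alpha t)\}$, and hence it maps their boundaries onto each other. So each $g(\cdot,\psi)$ is a complete graph. Its mean is an invariant upper semicontinuous function of $\psi$, and is constant by minimality.

If $\psi_n\to\psi$, any uniform limit of $g(\cdot,\psi_n)$ is at most $g(\cdot,\psi)$ and has the same mean. It is therefore equal to $g(\cdot,\psi)$. Thus $g$ is continuous and defines an invariant torus. Each point of this torus belongs to an element of $\mathcal G$, so its frequency is $\rho(c)$.

(c) If the frequencies $\rho(c_n)$ of invariant tori converge, then $(c_n)$ is bounded. Apply (b) to a convergent subsequence.
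\end{proof}

We also need the fact that tori are barriers. An orbit that starts on or below a torus of frequency $\nu_*$ satisfies $\dot x\le g(x,\psi+\alpha t)$ at all times. Since $g$ is Lipschitz in $x$, we have
\begin{equation}\label{eq:comp}
x(t)\le y(t)\quad\text{for }t\ge s,\quad\text{where $y$ is the orbit on the torus with }y(s)=x(s).
\end{equation}
With (\ref{eq:rho}), this gives
\begin{equation}\label{eq:below}
x(t)-x(s)\le(\nu_*+\eta)(t-s)+C_\eta\qquad(s\le t).
\end{equation}
The symmetric statements hold for orbits on or above the torus.

\subsection{Iteration of the transformation}

Let $[c_-,c_+]$ be an interval such that $\rho([c_-,c_+])\cap\K=\emptyset$. By Lemma~\ref{lem:tori}(b), we can fix $\tau\ge1$ so that there is no $c$-foliation on $(0,\tau)$, for any phase and any $c\in[c_-,c_+]$.

\begin{lemma}\label{lem:barrier}
There is $B_0>0$ such that $\max B_S\ge B_0$ for every phase and every semiconcave $S$ of class $c\in[c_-,c_+]$.
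\end{lemma}

\begin{proof}
With the normalization $S(0)=0$, the triples $(\psi,c,S)$ form a compact set for locally uniform convergence, and $\max B_S$ is continuous on it. It suffices to exclude $B_S\equiv0$.

In that case a calibrated curve $\gamma_x$ starts from every $x$. By (\ref{eq:semi}),
\[
S(x+h)\ge S(x)+\dot\gamma_x(0)h-\tfrac C2h^2 .
\]
As $S$ is semiconcave, it is differentiable everywhere, hence of class $C^1$, and $S'(x)=\dot\gamma_x(0)$. So $\gamma_x$ depends continuously on $x$, and $\gamma_{x+2\pi}=\gamma_x+2\pi$. These curves therefore cover $\R\times(0,\tau)$.

Suppose that two of them meet at a time $t\in(0,\tau)$. Both minimize the sum of the initial value of $S$ and the action up to time $t$, among curves reaching the meeting point. Following the first and then the second gives a calibrated curve with a corner, which is impossible. The $\gamma_x$ thus form a $c$-foliation, contrary to the choice of $\tau$.
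\end{proof}

\begin{proposition}\label{prop:it}
There is $\delta_0>0$ with the following property. Let $(c_n)_{n\ge0}$ be a sequence in $[c_-,c_+]$ with $|c_{n+1}-c_n|\le\delta_0$. Then from every line there starts an orbit that is a $c$-minimizer on $[n\tau,n'\tau]$ whenever $c_n=\dots=c_{n'-1}=c$. For a sequence indexed by $\Z$ and any phase, there is such an orbit defined on $\R$.
\end{proposition}

\begin{proof}
Choose $\delta_0\le1$ such that $\delta_0\,((2M+1)\tau+2\pi)<B_0$. We claim that, for $|\delta|\le\delta_0$, no curve calibrated by $\tilde S$ starts in $\xi+2\pi\Z$.

Suppose that one goes from $x\in\xi+2\pi\Z$ to $y$. Let $x'$ be the starting point of a curve that is calibrated by $S$ and ends at $y$. Lemma~\ref{lem:basic}(a) gives $|x-x'|\le(2M+1)\tau$. Also $B_S(x)\ge B_0$, and $-2\pi\le\Theta(u)-u\le0$ for all $u$. Therefore
\[
\tilde S(x')+W(x',y)\le\tilde S(x)+W(x,y)-B_0+|\delta|\big((2M+1)\tau+2\pi\big)<\tilde S(x)+W(x,y).
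\]
This contradiction proves the claim.

For the line $(x_0,\psi_0)$, let $\tilde S_0$ be equal to $2\pi kc_0$ at the points $x_0+2\pi k$, and to $+\infty$ elsewhere. Let $W_n$ and $\mathcal T_n$ correspond to the phase $\psi_0+n\tau\alpha$. Define $S_{n+1}=\mathcal T_n\tilde S_n$, where for $n\ge1$ the function $\tilde S_n$ is obtained from $S_n$ by Steps (1) and (2) with $\delta=c_n-c_{n-1}$. Then $\tilde S_n$ is of class $c_n$.

Choose $N$ and a point $x_N$. Going backwards, choose on each interval $[n\tau,(n+1)\tau]$ a curve calibrated by $\tilde S_n$ that ends at $x_{n+1}$, and call its starting point $x_n$. The first point lies in $x_0+2\pi\Z$, and after a translation we may take it to be $x_0$.

Let $1\le n<N$, and let $v^-$ and $v^+$ be the velocities just before and just after time $n\tau$. By the claim, $\tilde S_n-S_n$ is constant near $x_n$. So $S_n+W_n(\cdot,x_{n+1})$ has a local minimum at $x_n$. By (\ref{eq:semi}), its increment from $x_n$ to $x_n+h$ is at most $(v^--v^+)h+Ch^2$. Hence $v^-=v^+$, and the whole curve solves (\ref{eq:pend}).

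If $c_n=\dots=c_{n'-1}=c$, no staircase is added between the times $n\tau$ and $n'\tau$. On this interval the curve minimizes the sum of the initial value of $\tilde S_n$ and the action, so it is a $c$-minimizer. The velocities are bounded independently of $N$, and we take a limit as $N\to\infty$. For a sequence indexed by $\Z$, we start at time $-N\tau$ and take a further limit.
\end{proof}

\section{Determination of the critical coupling}

We now compare the numerical criteria with the threshold $\eps_c$. The first two subsections apply to every $C^2$ potential, and in particular to (\ref{eq:model}) for all $\mu$.

\subsection{Frequency map analysis}

\begin{theorem}\label{th:fma}
(a) For every window and every $\nu\in\R$,
\[
\lim_{T\to\infty}\Delta_T(\nu,\ell)=\operatorname{dist}(\nu,\K),
\]
uniformly in the line $\ell$. The limit is $+\infty$ if $\K$ is empty. In particular, on any single line, the limit is positive if and only if no invariant torus has frequency $\nu$.

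(b) Let $w=1$. If $\Delta_T(\nu,\ell)>0$ on all lines for one value of $T$, then $\nu\notin\K$. Conversely, if $\nu\notin\K$, this holds for all large $T$. The set of potentials with $\nu\notin\K$ is open in $C^2$.

(c) Let $w=1$, and let $\eps_T$ be the infimum of the couplings for which $\Delta_T(\nu_0,\ell)>0$ on all lines. Then
\[
\eps_T\ge\eps_c\quad\text{for every }T,\qquad\text{and}\qquad\lim_{T\to\infty}\eps_T=\eps_c .
\]
\end{theorem}

\begin{proof}
(a) Suppose first that an orbit satisfies (\ref{eq:below}) for $0\le s\le t$, and put $f(t)=x(t)-(\nu_*+\eta)t$. Then $f$ is the sum of the non-increasing function $\min_{0\le s\le t}f(s)$ and a function with values in $[0,C_\eta]$ that vanishes at $0$. Since $w\ge0$, an integration by parts gives
\begin{equation}\label{eq:window}
F_T\le\nu_*+\eta+\frac{C_\eta}T\Big(w(1)+\int_0^1|w'|\Big).
\end{equation}
The symmetric lower bound holds under the symmetric hypothesis.

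Now take a torus of frequency $\nu_*\in\K$, and put $v_*=g(x_0,\psi_0)$. By (\ref{eq:window}), $F_T(v)\le\nu_*+o(1)$ for $v\le v_*$, and $F_T(v)\ge\nu_*-o(1)$ for $v\ge v_*$. Both estimates are uniform in $v$ and $\ell$. If $v\le v'$, then either $v\le v_*$ or $v'\ge v_*$. Hence $\Delta_T(\nu,\ell)\le|\nu-\nu_*|+o(1)$, which proves the upper bound.

For the lower bound, let $0<r<\operatorname{dist}(\nu,\K)$. Choose $c_-<c_+$ with $\rho(c_\pm)=\nu\pm r$. As $\rho$ is monotone, Proposition~\ref{prop:it} applies to $[c_-,c_+]$. By (\ref{eq:rho}), there is $n_0$ such that, on $[0,n_0\tau]$, every $c_-$-minimizer has a smaller displacement than every $c_+$-minimizer.

Consider two sequences of classes. The first equals $c_-$ for $n<n_0$, then rises to $c_+$ in finitely many admissible steps and stays there. The second equals $c_+$ for $n<n_0$, then falls to $c_-$ and stays there. Let $x$ and $x'$ be corresponding orbits starting on $\ell$, with initial velocities $v$ and $v'$.

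We have $x(n_0\tau)<x'(n_0\tau)$, so $v\ne v'$. If $v>v'$, the two orbits meet at a time $t\in(0,n_0\tau)$. Being minimizers with the same end points on $[0,t]$, they have the same action there. Following $x$ until $t$ and $x'$ afterwards then gives a minimizer with a corner, which is impossible. Thus $v<v'$.

After a time that does not depend on $\ell$, the orbit $x$ is a $c_+$-minimizer and $x'$ is a $c_-$-minimizer. Before that time their velocities are uniformly bounded. So (\ref{eq:rho}) and (\ref{eq:window}) give $F_T(v)\to\nu+r$ and $F_T(v')\to\nu-r$, uniformly in $\ell$. Hence $\Delta_T\ge r-o(1)$. The last assertion of (a) holds because $\K$ is closed.

(b) Suppose that a torus has frequency $\nu$. The displacement over time $T$ is a continuous function on this torus. It cannot exceed $\nu T$ everywhere, since the frequency would then exceed $\nu$. For the same reason it cannot be everywhere smaller than $\nu T$. So it equals $\nu T$ at some point $(x_0,v_*,\psi_0)$. On the line through this point, (\ref{eq:comp}) gives $F_T\le\nu$ for $v\le v_*$, and $F_T\ge\nu$ for $v\ge v_*$. Thus $\Delta_T=0$ on this line. The converse follows from (a).

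The inequalities $F_T(v)>\nu>F_T(v')$ persist under small changes of the line and of the potential. Since the set of lines is compact, openness follows.

(c) The first statement of (b) gives $\eps_T\ge\eps_c$. If $\nu_0\notin\K(\eps V)$, the second gives $\eps_T\le\eps$ for large $T$. Taking the infimum over such $\eps$, we get $\limsup\eps_T\le\eps_c$.
\end{proof}

The proof of (b) shows that the absence of the torus can always be established from finitely many pairs of initial velocities, each integrated for a finite time over a small set of lines. We do not estimate the time or the resolution that is required.

\subsection{Last invariant torus}

We say that an orbit has past frequency $\nu_-$ and future frequency $\nu_+$ if $x(t)/t\to\nu_\pm$ as $t\to\pm\infty$.

\begin{theorem}\label{th:last}
For $\nu_1\le\nu_2$, the following statements are equivalent.
\begin{itemize}
\item[(i)] No invariant torus has its frequency in $[\nu_1,\nu_2]$.
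\item[(ii)] Some orbit has a past frequency less than $\nu_1$ and a future frequency greater than $\nu_2$.
\item[(iii)] On one line, and then on every line, $\lim_{T\to\infty}\Delta_T\big(\frac{\nu_1+\nu_2}2,\ell\big)>\frac{\nu_2-\nu_1}2$.
\end{itemize}
More precisely, if $\nu_-$ and $\nu_+$ lie in the same component of $\R\setminus\K$, then for every phase there is an orbit with past frequency $\nu_-$ and future frequency $\nu_+$.
\end{theorem}

\begin{proof}
For the last statement, apply Proposition~\ref{prop:it} to a sequence of classes that is constant near $-\infty$ and near $+\infty$, with values in $\rho^{-1}(\nu_-)$ and $\rho^{-1}(\nu_+)$ respectively. Since $\K$ is closed, this shows that (i) implies (ii).

Conversely, suppose that a torus has frequency $\nu_*\in[\nu_1,\nu_2]$. By (\ref{eq:below}), an orbit on or below it cannot have a future frequency greater than $\nu_*$. An orbit above it cannot have a past frequency less than $\nu_*$. So (ii) implies (i).

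The equivalence of (i) and (iii) follows from Theorem~\ref{th:fma}(a).
\end{proof}

For the model (\ref{eq:model}) and the interval $[-1-\sigma^2,0]$, the coupling estimated in \cite{clbj} for the last torus is therefore the coupling at which orbits begin to drift across this whole interval of frequencies.

\subsection{Comparison with renormalization}

In this subsection $\bm\omega_0$ is any Diophantine vector, for instance the spiral mean vector $(\sigma^2,\sigma,1)$. We write $|V|_1$ for the sum of the moduli of the Fourier coefficients of $V$.

We use only two properties of a renormalization scheme. Its convergence implies that the torus exists, and its convergence is preserved when finitely many Fourier coefficients of the potential are changed slightly. The second property expresses that the integrable Hamiltonians attract their neighbors. For any scheme with these two properties, let $\eps_R(V)$ be the infimum of the couplings at which it does not converge. Clearly $\eps_R\le\eps_c$.

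\begin{theorem}\label{th:rg}
Let $0<r<1$. In each of the following statements, $V$ is a trigonometric polynomial with $|V|_1<r$ whose modes span $\R^{m+1}$.

(a) Given disjoint compact sets $E_1,E_2\subset(0,2]$, there is $V$ such that $H_\eps$ has a KAM torus of frequency $\nu_0$ for all $\eps\in E_1$, and no invariant torus of this frequency for $\eps\in E_2$.

(b) There is $V$ such that $H_\eps$ has a KAM torus of frequency $\nu_0$ for all $\eps\in[r,1]$, and such that, for every scheme as above,
\[
\eps_R(V)\le r\qquad\text{whereas}\qquad1\le\eps_c(V)\le2 .
\]
Moreover, $V$ is a limit of trigonometric polynomials of bounded degree with $\eps_c\le r$.
\end{theorem}

We rely on two KAM theorems.

\textbf{(K1)} (Moser; see \cite[\S\S32--33]{sm}.) Let $\operatorname{dist}(n\nu,\Z)\ge\gamma n^{-\beta}$ for all $n\ge1$. Consider a real-analytic exact symplectic map that is sufficiently close to $(X,I)\mapsto(X+2\pi I,I)$ on the complex domain $|\operatorname{Im}X|<\varrho$, $|I-\nu|<\varrho$. Then it has an analytic invariant curve, on which it is analytically conjugate to the rotation by $2\pi\nu$. The required closeness depends only on $\gamma,\beta,\varrho$. The parametrization of the curve tends to $\theta\mapsto(\theta,\nu)$ in $C^1$ as the map tends to the unperturbed one.

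\textbf{(K2)} (See \cite{cj}.) For Diophantine $\bm\omega_0$, the torus $\bm A=0$ of an analytic Hamiltonian $\bm\omega_0\cdot\bm A+\frac12\mathfrak m(\bm\varphi)(\bm\Omega\cdot\bm A)^2$, with $\mathfrak m>0$, survives as a KAM torus when a sufficiently small analytic function of the angles is added. In canonical coordinates adapted to a KAM torus, $H_\eps$ has this form with $\mathfrak m=(1+\partial_\theta u)^{-2}$. Hence KAM tori of frequency $\nu_0$ persist under small analytic changes of the potential.

The main step is to show that an effective coupling can be made to depend on $\eps$ in an arbitrary way.

\begin{lemma}\label{lem:profile}
There is $b_0\in(0,1)$ with the following property. Let $b:[0,2]\to[0,\infty)$ be continuous and vanish near $0$, and let $r>0$. Then there are trigonometric polynomials $V_s=V^{(0)}+sV^{(1)}$, $0\le s\le1$, with $|V_s|_1<r$ and with modes spanning $\R^{m+1}$, such that for $0\le\eps\le2$:
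\begin{itemize}
\item[(i)] $\eps V_s$ has a KAM torus of frequency $\nu_0$ if $s\,b(\eps)\le b_0$;
\item[(ii)] $\nu_0\notin\K(\eps V_s)$ if $s\,b(\eps)=1$.
\end{itemize}
\end{lemma}

\begin{proof}
After changing the unit of time, and the sign of $\psi_1$ if necessary, we may assume that $\alpha_1=1$. Then $\operatorname{dist}(n\nu_0,\Z)\ge\gamma_0n^{-\beta}$ for some $\gamma_0,\beta>0$ and all $n\ge1$. In Steps 2--5 the driving is $2\pi$-periodic in $t$.

\textbf{Step 1: the frequencies.} Let
\[
\mathcal D=\{\nu\in[0,1]:\ \operatorname{dist}(n\nu,\Z)\ge\gamma n^{-3\beta}\text{ for all }n\ge1\}.
\]
We claim that, for small $\gamma$, the fractional part of $q\nu_0$ lies in $\mathcal D$ for infinitely many integers $q\ge1$. Fix $n$. If two distinct integers $q,q'$ violate the $n$-th inequality, then $\gamma_0(n|q-q'|)^{-\beta}<2\gamma n^{-3\beta}$. Hence $|q-q'|>n^2(\gamma_0/2\gamma)^{1/\beta}$. Since $q=0$ violates it, at most $Qn^{-2}(2\gamma/\gamma_0)^{1/\beta}$ integers in $[1,Q]$ do so. For small $\gamma$ the sum over $n$ is less than $Q/2$, which proves the claim.

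\textbf{Step 2: a reference system.} Let $a(t)\ge0$ be a Fej\'er kernel of high order, normalized to have integral $3$ over a period. Consider
\begin{equation}\label{eq:ref}
\tfrac12I^2+\bar b\,a(t)\cos X .
\end{equation}
For $\bar b=1$ there is no invariant torus with frequency $\nu\in[0,1]$. Indeed, the period map on such a torus is a circle homeomorphism, so
\begin{equation}\label{eq:circle}
\text{the displacement over $n$ periods differs from $2\pi n\nu$ by less than $2\pi$.}
\end{equation}
The velocity varies by at most $3$ in a period, so $|\dot X|\le5$ on the torus. The orbit on it with $X(0)=\pi$ is a minimizer, and satisfies $\cos X(t)\le-1+5|t|$. Its second variation in the direction $1-|t|$ on $[-1,1]$ is thus at most
\[
2+\int_{-1}^1a(t)(-1+5|t|)(1-|t|)^2\,dt .
\]
This tends to $-1$ as the order of the kernel grows, a contradiction. We now fix $a$.

By Theorem~\ref{th:last}, for $\bar b=1$ there are an orbit and an integer $n_1$ with
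\begin{equation}\label{eq:drift}
X(0)-X(-2\pi n_1)<-4\pi,\qquad X(2\pi n_1)-X(0)>2\pi n_1+4\pi .
\end{equation}
On the other hand, we fix a small $\varrho>0$ and choose $b_0\in(0,1)$ as follows. For $0\le\bar b\le b_0$, all $\nu\in\mathcal D$ and all $t\in[0,2\pi]$, the time $t$ map of (\ref{eq:ref}) is close to $(X+tI,I)$ on the complex domain of (K1). We take it so close that (K1) applies to every sufficiently small perturbation of this flow, and gives a curve along which $X$ increases with the parameter at all times in $[0,2\pi]$.

\textbf{Step 3: a fast wave.} Let $\lambda>0$ be small, $\Lambda$ a large integer, and $\chi$ a complex trigonometric polynomial. Define
\[
U_s(x,t)=\Lambda^2\lambda\cos(x+\Lambda t)+s\,a(t)\operatorname{Re}\big[\chi(x+\Lambda t)e^{ix}\big].
\]
Put $y=x+\Lambda t$, $\dot y=\Lambda p$ and $z=\eps\lambda$. In the canonical variables $(\Lambda p,y)$, the motion in the potential $\eps U_s$ has the Hamiltonian
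\[
\Lambda^2h+\eps s\,a(t)\operatorname{Re}\big[\chi(y)e^{i(y-\Lambda t)}\big],\qquad h=\tfrac12p^2+z\cos y .
\]
Let $(J,Y)$ be the action-angle variables of $h$ near $p=1$, with $Y=0$ at $y=0$. Then $y=Y+\hat u(Y,J,z)$, where $\hat u$ is periodic in $Y$, is analytic on a fixed complex neighborhood of $\T\times\{1\}\times\{0\}$, and vanishes at $z=0$. Define $J_z$ by $\partial_Jh=1$, and let $\mathfrak m_z$ be the value of $\partial_J^2h$ there, so that $\mathfrak m_z=1+O(z)$. On the level $J=J_z$,
\[
\frac{dY}{dy}=(2E_z-2z\cos y)^{-1/2},
\]
where $E_z$ is analytic in $z$, $E_0=\frac12$, and the right-hand side has mean $1$.

The variables $I=\Lambda(J-J_z)$ and $X=Y-\Lambda t$ are canonical, and $x-X=\hat u$. Up to a constant, the Hamiltonian becomes
\[
\tfrac12\mathfrak m_zI^2+\eps s\,a(t)\operatorname{Re}\big[f_z(X+\Lambda t)e^{iX}\big]+O(1/\Lambda),
\]
where $f_z(Y)=\chi(y)e^{i(y-Y)}$ on the level $J=J_z$. This Hamiltonian is $2\pi$-periodic in $t$. For fixed $\lambda$ and $\chi$, the error is uniform for bounded complex $I$ and for $X$ in a fixed complex strip.

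Let $\kappa(\eps)$ be the mean of $f_z$. The part of the vector field that comes from $f_z-\kappa$ has time integrals of order $1/\Lambda$. By Gronwall's lemma, as $\Lambda\to\infty$ the flow converges to that of
\begin{equation}\label{eq:av}
\tfrac12\mathfrak m_zI^2+\eps s\,a(t)\operatorname{Re}\big[\kappa(\eps)e^{iX}\big].
\end{equation}
The convergence is uniform in $(\eps,s)$, on bounded time intervals and for bounded real initial data. It is also uniform on the complex domains of Step 2 for $0\le t\le2\pi$, whenever (\ref{eq:av}) is close to a system (\ref{eq:ref}) with $\bar b\le b_0$.

\textbf{Step 4: the choice of $\chi$.} We have
\[
\kappa(\eps)=\frac1{2\pi}\int_0^{2\pi}\chi(y)\,e^{-i(Y-y)}\frac{dY}{dy}\,dy .
\]
Write $(1-\zeta)^{-1/2}=\sum_{n\ge0}\beta_n\zeta^n$, where all $\beta_n$ are positive. Expand $dY/dy$ in powers of $z$. The coefficient of $z^n$ is a trigonometric polynomial in $y$ of degree at most $n$, with top term $\beta_ne^{iny}$. For $n\ge1$ it has mean zero. The coefficient of $z^n$ in $i(Y-y)$ therefore has degree at most $n$ and top term $\beta_ne^{iny}/n$.

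It follows that the $n$-th Fourier coefficient of $e^{i(Y-y)}dY/dy$ is $d_nz^n+O(z^{n+1})$ for $n\ge0$, where
\[
\sum_{n\ge0}d_n\zeta^n=(1-\zeta)^{-1/2}\exp\sum_{n\ge1}\frac{\beta_n}n\zeta^n .
\]
All the $d_n$ are positive. Taking complex conjugates, we see that $\chi=e^{iny}$ gives $\kappa=d_nz^n+O(z^{n+1})$.

Choose a real polynomial $\sum_nP_n\eps^n$ that is uniformly close to $b(\eps)/\eps$ on $[0,2]$, and set
\[
\chi(y)=\sum_n\frac{P_n}{d_n\lambda^n}\,e^{iny}.
\]
Then $\kappa(\eps)=\sum_nP_n\eps^n+O(\lambda)$ uniformly on $[0,2]$. We choose first the polynomial, then $\lambda$, then $\Lambda$. In this way the flow in the variables $(X,I)$ can be made as close as we wish, in the sense of Step 3, to that of (\ref{eq:ref}) with $\bar b=s\,b(\eps)$. We may also assume that $|\hat u|\le1$ and $|\partial_Y\hat u|\le\frac12$ on the real domain.

\textbf{Step 5: existence and non-existence.} Let $s\,b(\eps)\le b_0$ and $\nu\in\mathcal D$. By (K1), the period map has an analytic invariant curve with rotation number $2\pi\nu$. Denote its image at time $t$ by $(X(\theta,t),I(\theta,t))$. For $0\le t\le2\pi$, the derivative $\partial_\theta X$ is bounded below by a positive constant and $\partial_\theta I$ is bounded, uniformly in $\Lambda$. Hence
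\[
\partial_\theta x=(1+\partial_Y\hat u)\,\partial_\theta X+\Lambda^{-1}\partial_J\hat u\,\partial_\theta I>0
\]
for large $\Lambda$. Thus $\eps U_s$ has a KAM torus of frequency $\nu$.

Now let $s\,b(\eps)=1$. By (\ref{eq:drift}), the potential $\eps U_s$ has an orbit whose displacement is less than $-2\pi$ over one stretch of $n_1$ periods, and greater than $2\pi n_1+2\pi$ over the next. By (\ref{eq:comp}) and (\ref{eq:circle}), such an orbit can lie on neither side of a torus with frequency in $[0,1]$. So there is no such torus. By Theorem~\ref{th:last}, $\eps U_s$ has an orbit with past frequency less than $0$ and future frequency greater than $1$.

\textbf{Step 6: rescaling.} Take $q$ as in Step 1, let $j=\lfloor q\nu_0\rfloor$, and put
\[
V_s(x,\psi)=q^{-2}\,U_s(qx-j\psi_1,\psi_1).
\]
Since $U_s$ does not depend on $q$, we have $|V_s|_1<r$ for large $q$. The variable $qx-j\psi_1$ moves in the potential $\eps U_s$, and the frequency $\nu_0$ corresponds to $q\nu_0-j\in\mathcal D$. This proves (i). If $s\,b(\eps)=1$, there is an orbit with past frequency less than $j/q\le\nu_0$ and future frequency greater than $(j+1)/q>\nu_0$. Theorem~\ref{th:last} then gives (ii).

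Finally, the sets of parameters $(\eps,s)$ in (i) and (ii) are compact. By (K2) and Theorem~\ref{th:fma}(b), both conclusions survive when we add to $V^{(0)}$ finitely many new modes of sufficiently small amplitude. We choose them so that they span $\R^{m+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rg}]
(a) Take $b=0$ on $E_1$ and near $0$, $b=1$ on $E_2$, and $V=V_1$.

(b) Take $b$ vanishing near $0$ and on $[r,1]$, with maximum $1$ on $[0,r]$, and with $b(2)=1/b_0$. Let $\Sigma$ be the set of $s\in[0,1]$ such that $\nu_0\notin\K(\eps V_s)$ for some $\eps\in[0,1]$. By Lemma~\ref{lem:profile}, $\Sigma$ contains $1$ and does not meet $[0,b_0]$. By Theorem~\ref{th:fma}(b), it is open in $[0,1]$. Thus $s_*=\inf\Sigma$ satisfies $s_*\ge b_0$ and $s_*\notin\Sigma$. Put $V=V_{s_*}$.

Since $s_*\notin\Sigma$, we have $\eps_c(V)\ge1$. The function $s_*b$ vanishes at $1$ and is at least $1$ at $2$. It therefore takes the value $1$ on $(1,2]$, and $\eps_c(V)\le2$. On $[r,1]$ it vanishes, so there the torus is a KAM torus.

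Choose $s_n\in\Sigma$ with $s_n\to s_*$, and $\eps_n\in[0,1]$ with $\nu_0\notin\K(\eps_nV_{s_n})$. Necessarily $b(\eps_n)>0$, so $\eps_c(V_{s_n})\le\eps_n\le r$. A subsequence of $(\eps_n)$ converges to some $\eps_*\in(0,r]$. The potential $\eps_*V$ is then a limit of trigonometric polynomials of bounded degree that have no torus of frequency $\nu_0$. If the renormalization converged for $\eps_*V$, it would converge for these potentials when $n$ is large, and they would have the torus. Hence $\eps_R(V)\le\eps_*\le r$.
\end{proof}

Part (a) shows that a single coupling separating existence from non-existence, as sought in \cite{clbj}, need not exist. For the potential of part (b), frequency map analysis returns the correct threshold, by Theorem~\ref{th:fma}. Renormalization fails earlier, however the non-resonant modes are eliminated, although the critical amplitude $\eps_c|V|_1$ is less than $2r$. The coincidence of the two thresholds is thus not a consequence of small amplitudes.

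These potentials have high degree and are not small in a fixed analytic norm. The failure that we prove occurs at a coupling $\eps_*$ where the ray $\eps V$ touches the boundary of the domain of existence without leaving it. By (K2), the torus there is not a KAM torus. Whether renormalization converges throughout the interior of that domain is not decided by our results.

\end{document}
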